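\documentclass[11pt,a4paper]{amsart}

\usepackage{a4,amssymb,latexsym}

\title[Minimal Lagrangian 2-tori are dense and lift to embeddings.]%
{Minimal Lagrangian 2-tori in $\mathbb{CP}^2$ are dense, and lift to embedded
families of every dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\caX}{\mathcal{X}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ev}{\operatorname{ev}}

\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}
\begin{abstract}
We prove that, in every even spectral genus $g$, the spectral curves of minimal
Lagrangian tori in $\CP^2$ are dense among those of minimal Lagrangian planes of
finite type. For every even $g>4$ we obtain real $g/2-2$~dimensional families of
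such tori whose Legendrian lifts to $S^5$ are embedded, so that the associated
special Lagrangian cones have an isolated singularity. Density also holds for
minimal tori in $\CP^n$ when $g\geq n-4$, which is exactly the range in which the
period map is generically a local diffeomorphism.
\end{abstract}

\maketitle

\section{Introduction.}
A minimal Lagrangian torus in $\CP^2$, or a triple cover of it, lifts to a minimal
Legendrian torus in $S^5$, and the cone over this lift is congruent to a special
Lagrangian cone in $\C^3$. Such cones are studied as models for the singularities
of special Lagrangian 3-folds (see \cite{Has2}). The singularity is isolated when
the torus in $S^5$ is embedded. One would therefore like to know both how
plentiful these tori are and whether they embed.

By the work of McIntosh \cite{McI95,McI96,McI03}, non-isotropic minimal tori in
$\CP^n$ are described by a spectral curve $X$, of some genus $g$, and a line bundle
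on it. Every spectral curve produces minimal immersions of $\R^2$. These close up
into tori when a certain 2-plane $W_X\subset\R^{g+n}$ is rational. Carberry and
McIntosh \cite{CM} proved that for $n=2$ this happens for countably many curves of
each genus $g\geq1$, and for countably many Lagrangian curves of each even genus.
They deduced that immersed minimal Lagrangian tori occur in families of dimension
$g/2-2$ for each even $g>4$. Their curves are found near a rational nodal curve.
They did not consider embeddedness, and they left aside the case of $\CP^n$, for
which they expected the same method to work.

Let $\caX(n,g)$ be the space of spectral curves of genus $g$ for $\CP^n$, and let
$\caX_L(g)\subset\caX(2,g)$ be the space of Lagrangian ones; the definitions are in
section 2. The period map $W:\caX(n,g)\to Gr(2,g+n)$ is a map between manifolds of
equal dimension. Our first theorem applies to every connected component.

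\begin{theor}\label{th:dense}
Let $n\geq2$ and $g\geq0$.
\begin{enumerate}
\item[(i)] The corank of $dW$ is at least $\max(n-4-g,0)$ everywhere on
$\caX(n,g)$, with equality on a dense open set.
\item[(ii)] If $g\geq n-4$, the spectral curves of linearly full minimal tori in
$\CP^n$ are dense in $\caX(n,g)$.
\item[(iii)] If $g$ is even, the spectral curves of minimal Lagrangian tori in
$\CP^2$ are dense in $\caX_L(g)$.
\end{enumerate}
\end{theor}

So there is no restriction on the genus for $n\leq4$, while for $g<n-4$ the inverse
function theorem applies nowhere, in spite of the equality of dimensions. The
second theorem replaces immersed tori by embedded ones throughout the range $g>4$
of \cite{CM}.

\begin{theor}\label{th:embedded}
For every even $g>4$ there is a dense open set $\caX_L^\circ(g)\subset\caX_L(g)$,
equal to $\caX_L(g)$ when $g\geq14$, with the following property. If
$X\in\caX_L^\circ(g)$ is the spectral curve of a torus then, in the real
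$g/2-2$~dimensional family of special Legendrian tori in $S^5$ with spectral curve
$X$, every member outside a closed set of measure zero is embedded.

Consequently, for every $d\geq1$ there are infinitely many real $d$~dimensional
families of non-congruent special Lagrangian cones in $\C^3$ with an isolated
singularity and a torus as link.
\end{theor}

Two questions remain open here. We do not decide whether tori exist in $\CP^n$ when
$1\leq g<n-4$, and we prove nothing about embeddedness when $g=4$.

The closest relative of Theorem \ref{th:dense} is the density theorem of Carberry
and Schmidt \cite{CS} for constant mean curvature tori in $S^3$, where the curves
are hyperelliptic. The idea of computing a period map at curves with nodes on the
unit circle comes from \cite{EKT,Jag,Car,CM}; see \cite{Og} for a recent treatment
of the hyperelliptic case. As for Theorem \ref{th:embedded}, Haskins \cite{Has1}
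found embedded $S^1$-invariant special Legendrian tori, and Heller, Ouyang and
Pedit \cite{HOP} have constructed embedded special Legendrian surfaces of high
topological genus. It is essential to work in $S^5$: Luo, Ma and Yin \cite{LMY}
show that the Clifford torus is the only minimal Lagrangian torus embedded in
$\CP^2$. We know of no earlier proof of embeddedness for the families of \cite{CM}.

The argument runs as follows. In section 2 we show that every component of
$\caX(n,g)$ has rational nodal curves in its boundary. In section 3 we describe the
cokernel of $dW$ by a linear system for a pair of differentials, and find the limit
of this system at a nodal curve. In section 4 we compute its rank by letting a node
run into another node or into a ramification point. This calculation is independent
of the one in \cite{CM}. In section 5 we suppose that a self-intersection persists
as the line bundle moves. The contact form then forces the Baker--Akhiezer divisors
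at the two points to have the same image on a quotient of $X$. We exclude this by
counting special divisors, with help from a transcendence theorem of Ax when
$g<14$.

\section{Spaces of spectral curves.}

\subsection{The period plane.}
A \emph{spectral curve} for $\CP^n$ is a compact connected Riemann surface $X$ of
genus $g$, with a function $\lambda$ of degree $n+1$ and an anti-holomorphic
involution $\rho$ satisfying $\lambda\circ\rho=\bar\lambda^{-1}$. We require that
$\lambda$ be unbranched over the unit circle, that $\rho$ fix every point over this
circle, and that $\lambda$ have a triple zero $P_0$. Put $P_\infty=\rho(P_0)$. As
in \cite{CM}, we take the remaining ramification to be simple, with distinct branch
values in $\C^*$. There are $g+n-2$ of these in the unit disc. The space
$\caX(n,g)$ of all such curves is a covering of the configuration space of $g+n-2$
points in the punctured disc, so it is a real analytic manifold of dimension
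$2(g+n-2)$.

For a function or differential $f$ write $f^*=\overline{\rho^*f}$. Let
$O=O_1+\dots+O_{n+1}$ be the fibre over $\lambda=1$, which is the polar divisor of
\[
x=\frac1{\lambda-1}.
\]
We use a local parameter $\zeta$ at $P_0$ with $\zeta^3=\lambda$, and the parameter
$\zeta^*$ at $P_\infty$. Let $\Lambda\subset H_1(X\setminus O,\Z)$ be the lattice
of classes reversed by $\rho$. It has rank $g+n$, its image in $H_1(X,\R)$ spans a
Lagrangian subspace, and integration identifies $\Lambda\otimes\C$ with the dual of
$H^0(K_X+O)$. Thus $\Lambda\otimes\C$ is the Lie algebra of the generalised
Jacobian $J'$ of the curve obtained by identifying all the $O_j$, and
$J'_R=(\Lambda\otimes\R)/\Lambda$ is a compact real form of $J'$.

Let $\ev_0(\omega)=\Res_{P_0}\omega/\zeta$ and
$\ev_\infty(\omega)=\Res_{P_\infty}\omega/\zeta^*$. By Riemann--Roch these are
independent on $H^0(K_X+O)$. The period plane is
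\[
W_X=\{\ell(\gamma):\gamma\in\C\}\subset\Lambda\otimes\R,\qquad
\ell(\gamma)=\gamma\ev_0-\bar\gamma\ev_\infty.
\]
A local choice of basis for $\Lambda$ makes $X\mapsto W_X$ a real analytic map $W$
into $Gr(2,g+n)$. Its rank, and the rationality of $W_X$, do not depend on this
choice.

A curve in $\caX(2,g)$ is \emph{Lagrangian} if it has a holomorphic involution
$\sigma$ with $\lambda\circ\sigma=-\lambda$. Then $\sigma$ commutes with $\rho$,
fixes only $P_0$ and $P_\infty$, and satisfies $\zeta\circ\sigma=-\zeta$. Hence
$g=2p$, where $p$ is the genus of $Y=X/\sigma$. These curves form a submanifold
$\caX_L(g)$ of dimension $2p$, parameterised locally by the squares of the branch
values. We rely on the following result.

\begin{theor}[\cite{McI95,McI96,McI01,McI03}]\label{th:McI}
A curve $X\in\caX(n,g)$, together with a line bundle from a real $g$~dimensional
torus, is the spectral data of a linearly full minimal immersion $\R^2\to\CP^n$.
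The immersion is doubly periodic if and only if $W_X$ is rational. If
$X\in\caX_L(2p)$, the immersion is Lagrangian for line bundles in a translate of
the real Prym variety of $X\to Y$, a torus of dimension $p$.
\end{theor}

Two of the line bundle parameters only move the base point, which leaves the $p-2$
parameters of Theorem \ref{th:embedded}.

For a Lagrangian curve let $\Lambda_L$ be the kernel of $\Lambda\to H_1(Y,\Z)$. It
has rank $p+2$ and spans the annihilator of the holomorphic differentials pulled
back from $Y$. These vanish at $P_0$ and $P_\infty$, so
$W_X\subset\Lambda_L\otimes\R$. Therefore $W$ restricts to a map
\begin{equation}\label{eq:WL}
W:\caX_L(2p)\to Gr(2,p+2),
\end{equation}
again between manifolds of equal dimension.

\subsection{Nodal limits.}
On the Riemann sphere, with coordinate $u$, consider
\begin{equation}\label{eq:blaschke}
\lambda=u^3\prod_{i=1}^{n-2}\frac{u-u_i}{1-\bar u_iu},\qquad 0<|u_i|<1,
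\end{equation}
with the $u_i$ chosen so that this lies in $\caX(n,0)$. A \emph{node} is a pair
$\alpha=(a,b)$ of distinct points at which $x$ has the same finite, non-critical
value $x(\alpha)$. It is \emph{real} if $|a|=|b|=1$. We use $\Sigma$ for a set of
nodes with distinct values $x(\alpha)$, and $(\lambda,\Sigma)$ for the curve
obtained by identifying each pair.

\begin{lem}\label{lem:limit}
Each component of $\caX(n,g)$ contains paths converging to all the curves in a
non-empty open set of curves $(\lambda,\Sigma)$ with $g$ real nodes. The same holds
for $\caX_L(g)$, with $\Sigma$ restricted to be invariant under $u\mapsto-u$.
\end{lem}

\begin{proof}
Choose $X$ in the component so that its branch values in the disc have distinct
non-zero arguments. Slit the disc radially from each of them to the unit circle.
Over the slit disc the cover has $n-1$ components, one of which is a triple cover
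branched at $P_0$. Each slit joins two sheets. Since $X_+=\{|\lambda|<1\}$ is
connected, some $n-2$ of the slits suffice to join all these components. Push the
other $g$ branch values along their slits to the unit circle, where each meets its
reflection and creates a node. After normalisation the limit of $X_+$ is connected,
and by Riemann--Hurwitz it is a disc. So $\lambda$ has the form
\eqref{eq:blaschke}. A small change in $(\lambda,\Sigma)$ only moves the branch
values slightly, without changing the monodromy, which gives openness. For a
Lagrangian curve every step can be made invariant under
$\lambda\mapsto-\lambda$.
\end{proof}

Opening nodes in the reverse manner shows that $\caX(n,g)$ and $\caX_L(2p)$ are
never empty.

\section{Variation of the period plane.}
Let $dq_0$ and $dq_\infty$ be the differentials on $X$ with zero $\Lambda$-periods
whose only singularities are, respectively, $d(1/\zeta)$ at $P_0$ and
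$d(1/\zeta^*)$ at $P_\infty$. We write $dq=(dq_0,dq_\infty)$, and use a dot for the
standard bilinear form on $\C^2$. The letter $R$ always denotes a simple
ramification point of $\lambda$.

\begin{prop}\label{pr:coker}
The corank of $dW$ at $X$ is the complex dimension of
\[
Z(X)=\{\omega=(\omega^0,\omega^\infty)\in H^0(K_X+O-P_0-P_\infty)^2:\
\omega\cdot dq\ \text{vanishes at every }R\}.
\]
This dimension is at least $n-4-g$.
\end{prop}

\begin{proof}
The complexified tangent space of $\caX(n,g)$ has as a basis the derivatives
$\delta=\partial/\partial x(R)$. Let $\eta\in H^0(K_X+O)$ vary with constant
$\Lambda$-periods, and differentiate it at fixed $\lambda$. Then $\delta\eta$ has
zero $\Lambda$-periods and its only pole is at $R$, where its primitive differs
from $-\eta/dx$ by a holomorphic function. The bilinear relation between
$\delta\eta$ and $dq_i$ gives Rauch's formula
\[
\ev_i(\delta\eta)=-\Res_R\frac{\eta\,dq_i}{dx},\qquad i=0,\infty.
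\]
A complex cotangent vector to the Grassmannian at $W_X$ has the form
$\ev_0\otimes\,\omega^0+\ev_\infty\otimes\,\omega^\infty$, where $\omega^0$ and
$\omega^\infty$ annihilate $W_X$. Its value on $dW(\delta)$ is
$-\Res_R\,\omega\cdot dq/dx$. This proves the first claim. For the second, $Z(X)$
contains $h\,(dq_\infty,-dq_0)$ for every $h\in H^0(O-3P_0-3P_\infty)$, and we
apply Riemann--Roch.
\end{proof}

On a nodal curve $(\lambda,\Sigma)$ with $g$ nodes put $q=(u^{-1},u)$. Let
$\caV(\Sigma)$ be the space of rational differentials which vanish at $0$ and
$\infty$ and have at most simple poles, at $O$ and at the nodes, with opposite
residues at the two points of each node. It has dimension $g+n-2$. Near a node
$\alpha=(a,b)$ let $\Delta$ denote the value on the sheet through $a$ minus the
value on the sheet through $b$, as a function of $x$. For
$\omega\in\caV(\Sigma)^2$ the function
\[
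G_\alpha(x)=\bigl(\Delta q(x)-\Delta q(x(\alpha))\bigr)\cdot\Delta(\omega/dx)
\]
is holomorphic at $x(\alpha)$. Define $Z(\Sigma)\subset\caV(\Sigma)^2$ by the
conditions
\begin{enumerate}
\item[(a)] $\omega\cdot dq$ vanishes at every $R$;
\item[(b)] $G_\alpha$ vanishes to second order at $x(\alpha)$, for every
$\alpha\in\Sigma$.
\end{enumerate}
This is a square linear system, and it depends algebraically on the nodes.

\begin{prop}\label{pr:limit}
If $X$ tends to $(\lambda,\Sigma)$ as in Lemma \ref{lem:limit}, then eventually
$\dim Z(X)\leq\dim Z(\Sigma)$.
\end{prop}

\begin{proof}
The vanishing cycles and the loops about the $O_j$ span $\Lambda\otimes\R$. So
differentials with prescribed $\Lambda$-periods and principal parts converge,
locally uniformly away from the nodes, to the corresponding rational differentials
\cite[Ch.\ III]{Fay}. Thus $H^0(K_X+O-P_0-P_\infty)$ converges to $\caV(\Sigma)$,
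and $dq$ converges to $d(u^{-1},u)$ after a harmless constant rescaling of its
components. By compactness of Grassmannians it suffices to show that a limit of
elements $\omega\in Z(X)$ lies in $Z(\Sigma)$. Condition (a) is clear.

Over a fixed small disc about $x(\alpha)$ the neck of $X$ is the annulus
$y^2=(x-x_+)(x-x_-)$, where $x_\pm\to x(\alpha)$. The period of $dq$ around the
neck is zero, so there
\[
q=A+yB,\qquad\omega=(C+y^{-1}D)\,dx,
\]
with $A,B,C,D$ holomorphic $\C^2$-valued functions of $x$ on the disc. The function
$\Delta q\cdot\Delta(\omega/dx)=4B\cdot D$ is holomorphic on the disc, and the
conditions at the two ramification points say that it vanishes at $x_+$ and $x_-$.
On the boundary circle the derivative of $\Delta q$ converges, and the constant of
integration is fixed by $\oint\Delta q\,dx/y=2\oint B\,dx=0$. Since
$y\to x-x(\alpha)$, the limit of $\Delta q$ is the primitive which vanishes at
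$x(\alpha)$. Hence $4B\cdot D\to G_\alpha$ on the circle, and so on the disc.
Hurwitz's theorem now gives (b).
\end{proof}

It will be useful to expand (b). Let a prime denote $d/dx$, and write
\[
\Delta(\omega/dx)=\frac{2v}{x-x(\alpha)}+\chi+O(x-x(\alpha)),\qquad
v=\Res_a\omega.
\]
Then (b) says that at $x(\alpha)$
\begin{equation}\label{eq:node}
\Delta q'\cdot v=0,\qquad\Delta q'\cdot\chi+\Delta q''\cdot v=0.
\end{equation}
If $a^2\neq b^2$ then $\Delta q'\neq0$, and the first equation means that
$v=\kappa(\Delta q')^\perp$ for a scalar $\kappa$, where
$(v_1,v_2)^\perp=(v_2,-v_1)$.

\section{Asymptotics of the nodal system.}

\begin{prop}\label{pr:nodal}
For a dense set of curves $(\lambda,\Sigma)$ with $g$ real nodes we have
$\dim Z(\Sigma)\leq\max(n-4-g,0)$. For $n=2$ and $g$ even we also have
$Z(\Sigma)=0$ for a dense set of those $\Sigma$ which are invariant under
$u\mapsto-u$.
\end{prop}

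Theorem \ref{th:dense} follows from this. Indeed, by Lemma \ref{lem:limit} and
Propositions \ref{pr:coker} and \ref{pr:limit}, the lower bound for the corank is
attained somewhere on each component. By analyticity it is attained on a dense open
set, which is (i). In the same way $dW$ is injective at some point of each
component of $\caX_L(g)$, so \eqref{eq:WL} is a local diffeomorphism on a dense
open set. Rational planes are dense in a Grassmannian, so Theorem \ref{th:McI}
gives (ii) and (iii).

For fixed $\lambda$ we shall see that unordered nodes range over an irreducible
algebraic curve, in which every arc of real nodes is Zariski dense. So to prove the
proposition it is enough to find, for a dense set of $\lambda$, one set of
\emph{complex} nodes for which the bound holds.

\subsection{The case $n=2$.}
Here $\lambda=u^3$. With $\eps=e^{2\pi i/3}$, the nodes are
$(\eps c_m,\eps^2c_m)$ for parameters $c_1,\dots,c_g\in\C^*$. Put
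$\lambda_m=c_m^3$. A basis of $\caV(\Sigma)$ is
\[
\eta_m=\Bigl(\frac u{c_m}-\frac{c_m}u\Bigr)
\frac{(\lambda_m-1)u^3}{(u^3-1)(u^3-\lambda_m)}\,\frac{du}u.
\]
Parameterise pairs of sheets by $(\eps s,\eps^2s)$, so that
$\Delta q=(\eps-\eps^2)(-s^{-1},s)$. The first equation in \eqref{eq:node} gives
$\omega=\sum_m\kappa_m(c_m,-c_m^{-1})\eta_m$. Up to a non-vanishing factor, the
function $G$ at the $j$-th node is then
\[
\sum_m\kappa_m\Bigl(\frac{c_m}{c_j}-\frac{c_m}s-\frac s{c_m}+\frac{c_j}{c_m}\Bigr)
\Bigl(\frac s{c_m}+\frac{c_m}s\Bigr)
\frac{(\lambda_m-1)s^3}{(s^3-1)(s^3-\lambda_m)}.
\]
Applying $s\,d/ds$ at $s=c_j$ gives
$-(\lambda_j-1)^{-1}\sum_mN_{jm}(\lambda_m-1)\kappa_m$, where
\[
N_{jj}=\frac23,\qquad N_{jm}=\frac{r(r^4-1)}{r^3-1}\quad
\text{with } r=\frac{c_j}{c_m}\quad(j\neq m).
\]
We must show that $\det N\not\equiv0$. This is clear for $g=0,1$. Given generic
$c_1,\dots,c_g$, adjoin a generic $c$ and a further parameter $c'$, and let
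$c'\to\eps c$. The two entries linking $c$ with $c'$ have simple poles, and all
others stay finite. So the new determinant has a pole of order at most two, whose
leading coefficient is a non-zero multiple of the old determinant. This passes from
$g$ to $g+2$.

In the invariant case the parameters are $\pm c_1,\dots,\pm c_p$. The off-diagonal
entry vanishes at $r=-1$, so $N=\frac23I$ for $p=1$. To pass from $p$ to $p+2$,
adjoin $\pm c,\pm c'$ and again let $c'\to\eps c$. The entries with poles are the
two linking $c$ with $c'$ and the two linking $-c$ with $-c'$. The coefficient of
the pole of order four is a non-zero multiple of the old determinant. This proves
Proposition \ref{pr:nodal} for $n=2$.

\subsection{The case $n\geq3$.}
The monodromy group of $\lambda$ over the disc is transitive, and is generated by a
3-cycle $(1\,2\,3)$ and some transpositions. One of these may be taken to be
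$(1\,4)$, so the group also contains $(2\,4)$ and $(3\,4)$. It is therefore
generated by transpositions, and is the full symmetric group. Hence the curve of
nodes is irreducible. As $\lambda$ has more than two sheets, $a^2\neq b^2$ at a
generic node.

\begin{lem}\label{lem:start}
If $n=3$ then $Z(\emptyset)=0$. If $n\geq4$ and $\Sigma$ consists of $g\leq n-4$
generic nodes, then $\dim Z(\Sigma)=n-4-g$.
\end{lem}

\begin{proof}
For $n=3$ we have $\omega=(k_0,k_\infty)\,u\,du/\prod_j(u-O_j)$, and (a) reads
$k_0=R^2k_\infty$ at two points $R$ of different modulus. So $\omega=0$.

Let $n\geq4$ and $\omega\in Z(\emptyset)$. The differential $\omega\cdot dq/dx$
vanishes on $O$, and its only poles have order at most three, at $0$ and $\infty$.
It is therefore zero. It follows that $Z(\emptyset)$ consists of the pairs
\[
\omega_h=(1,u^{-2})\,h\,du,\qquad h\in H^0(O-3P_0-3P_\infty),
\]
and has dimension $n-4$. For a node $\alpha=(a,b)$ we compute
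\[
L_\alpha(h):=\Delta q'\cdot\Delta(\omega_h/dx)
=\frac{(a^2-b^2)(h(a)-h(b))}{a^2b^2\,x_u(a)\,x_u(b)}.
\]
If this vanishes for all $\alpha$ then $h$ is a function of $x$. Its poles make it
an affine function of $x$, and it vanishes at $x=-1$ and $x=0$, so $h=0$. Hence the
functionals $L_\alpha$, $\alpha\in\Sigma$, are independent for generic $\Sigma$.

Now take $\omega\in Z(\Sigma)$ and consider the differential
$\omega\cdot\omega_h^\perp/dx$. It is regular at $0$, $\infty$ and $O$. It is also
regular at each $R$, because there $\omega$ and $\omega_h$ both annihilate the
non-zero vector $dq$. The residue theorem therefore gives
$\sum_\alpha\kappa_\alpha L_\alpha(h)=0$ for all $h$. So every $\kappa_\alpha$
vanishes, and $\omega=\omega_h$ for some $h$. The equations \eqref{eq:node} reduce
to the $g$ independent conditions $L_\alpha(h)=0$.
\end{proof}

At a point $R$ choose the local parameter $y$ with $x-x(R)=y^2$. Expand
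$q=\sum_iq^{(i)}y^i$ and put $\beta=q^{(1)}\cdot q^{(3)\perp}$.

\begin{lem}\label{lem:beta}
For a dense set of $\lambda$ there is a point $R$ with $\beta\neq0$.
\end{lem}

\begin{proof}
If $\log u=\xi_0+\xi_1y+\xi_2y^2+\cdots$ then $\beta=-2\xi_1^2\xi_2$. So
$\beta\neq0$ precisely when $(u\,d/du)^3\lambda\neq0$ at $R$. The power sums of the
values of $(u\,d/du)^3\lambda$ at the points $R$ in the disc are real analytic
functions of $u_1,\dots,u_{n-2}$, so one example suffices. As $u_1\to0$, the
function $u_1^{-4}\lambda(u_1s)$ tends to a non-zero multiple of $s^4-s^3$. At its
critical point $s=3/4$ we have $64s^4-27s^3\neq0$.
\end{proof}

\begin{lem}\label{lem:step}
Suppose that $\beta\neq0$ at some $R$ and that $Z(\Sigma)=0$. Then
$Z(\Sigma\cup\{\alpha\})=0$ for the node $\alpha$ at $y=\pm\tau$, for all small
$\tau\neq0$.
\end{lem}

\begin{proof}
Suppose there are non-zero solutions $\omega$ for arbitrarily small $\tau$. Since
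$Z(\Sigma)=0$ they have poles at $\alpha$, and we scale them so that
$v=(\Delta q')^\perp$. At $\alpha$,
\[
\Delta q'=\frac{q^{(1)}}\tau+3\tau q^{(3)}+O(\tau^3),\qquad
\Delta q''=-\frac{q^{(1)}}{2\tau^3}+\frac{3q^{(3)}}{2\tau}+O(\tau),
\]
and therefore $\Delta q''\cdot v=-3\beta\tau^{-2}+O(1)$.

Let $\eta_\tau$ be the differential which vanishes at $0$ and $\infty$, has simple
poles with residues $\pm1$ at $y=\pm\tau$, and otherwise has at most simple poles
at $O_1,O_2,O_3$. It equals $2\tau\,dy/(y^2-\tau^2)+O(\tau)$ near $R$, and is
$O(\tau)$ elsewhere. Write $\omega=v\eta_\tau+\tilde\omega$ with
$\tilde\omega\in\caV(\Sigma)^2$. Then $\tilde\omega$ satisfies the invertible
system defining $Z(\Sigma)$, with a right-hand side coming from $v\eta_\tau$. This
right-hand side is bounded as $\tau\to0$. For the equation at $R$ that is because
$v\cdot q^{(1)}=3\beta\tau+O(\tau^3)$, and for the others because $\tau v$ is
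bounded. So $\tilde\omega$ is bounded, and near $R$
\[
\omega=\Bigl(\frac{2\tau v}{y^2-\tau^2}+\phi(y)\Bigr)dy
\]
with $\phi$ holomorphic and uniformly bounded. Condition (a) at $R$ gives
$\phi(0)\cdot q^{(1)}=6\beta+O(\tau^2)$. Modulo $v$ we have
$\chi=(\phi(\tau)+\phi(-\tau))/2\tau$, so
$\Delta q'\cdot\chi=6\beta\tau^{-2}+O(1)$. The second equation in \eqref{eq:node}
now reads $3\beta\tau^{-2}+O(1)=0$, which is false for small $\tau$.
\end{proof}

Lemma \ref{lem:start} deals with $g\leq\max(n-4,0)$. Lemmas \ref{lem:beta} and
\ref{lem:step} then give every larger $g$ by induction. This completes the proof of
Proposition \ref{pr:nodal}, and of Theorem \ref{th:dense}.

\section{Embeddedness.}
From now on $X\in\caX_L(2p)$ with $p\geq3$. Points of $X$ keep their names on $Y$,
and the image on $Y$ of a divisor $E$ is written $\bar E$. On $Y$ we put $K=K_Y$
and $P=P_0+P_\infty$. The words even and odd refer to $\sigma$.

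We use two classical facts from \cite{ACGH}. The Castelnuovo--Severi inequality
says that a curve whose function field is generated by functions of degrees $d_1$
and $d_2$ has genus at most $(d_1-1)(d_2-1)$. Since $\lambda^2$ has degree three on
$Y$, it shows that $Y$ \emph{is not hyperelliptic}. The general position theorem
says that any $p$ points of a general hyperplane section of an irreducible
non-degenerate curve in $\CP^p$ are independent. It applies to $|K+P|$, which maps
the non-hyperelliptic curve $Y$ birationally into $\CP^p$.

\subsection{The Legendrian lift.}
We need the Baker--Akhiezer form of the construction in Theorem \ref{th:McI}, which
is due to Sharipov \cite{Sha} (cf.\ \cite[\S4]{McI03}). The line bundle is encoded
by an effective divisor $D$ of degree $2p$ with $\rho D=\sigma D$, such that
$D+\rho D-P_0-P_\infty$ is the divisor of a differential $\Omega$ with
$\Res_{P_0}\Omega=1$ and $-i\Omega\geq0$ along $\partial X_+$. Then $\Omega$ is
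even and $\Omega^*=-\Omega$. After a change of base point we may assume that $D$ is
disjoint from $O$. For $z\in\C$ and $t\in\C^{2p}$ put
\[
k=z\zeta^{-1}+\sum_{j=1}^{2p}t_j\zeta^{-2j-1}.
\]
Consider meromorphic functions $\psi$ on $X\setminus\{P_0,P_\infty\}$, with poles
bounded by $D$, such that $\psi e^{-k}$ and $\psi e^{k^*}$ are holomorphic at $P_0$
and $P_\infty$ respectively, with values $\psi_0$ and $\psi_\infty$ there. These
are the sections of a line bundle of degree $2p$, so a non-zero one exists. It
satisfies
\[
\psi_0\bar\psi_\infty=\frac1{2\pi i}\int_{\partial X_+}|\psi|^2\,\Omega>0.
\]
Hence there is a unique $\psi=\psi_{z,t}$ with $\psi_0=1$, and it is real analytic
in $(z,t)$. By uniqueness $\psi^*\circ\sigma=\bar\psi_\infty\psi$. Evaluating at
$P_\infty$ gives $|\psi_\infty|=1$, so $\psi_\infty=1$ and
$\psi^*=\psi\circ\sigma$. Define
\[
F(z,t)=\bigl(\sqrt{r_j}\,\psi_{z,t}(O_j)\bigr)_{j=1,2,3},\qquad
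r_j=\frac\Omega{d\lambda}(O_j)>0,\qquad\Omega_{z,t}=\psi\psi^*\Omega.
\]
The differential $\Omega_{z,t}$ is even, and its only poles are simple ones at
$P_0$ and $P_\infty$, with residues $\pm1$. Its zeros on $Y$ therefore form a
member of $|K+P|$ disjoint from $P$. We also put
\[
c=\frac\lambda{\lambda^2-1},
\]
an odd function with divisor $3P_0+3P_\infty-O-\sigma O$ and with $c^*=-c$.

\begin{lem}\label{lem:contact}
Each map $z\mapsto F(z,t)$ is a minimal Legendrian immersion into $S^5$. For any
real variation $\delta$ of $(z,t)$,
\begin{equation}\label{eq:contact}
\langle\delta F,F\rangle=-2i\operatorname{Im}\Res_{P_0}(\delta k\;c\,\Omega_{z,t}).
\end{equation}
\end{lem}

\begin{proof}
The left side of \eqref{eq:contact} is the sum of the residues of
$x\,(\delta\log\psi)\,\Omega_{z,t}$ on $O$, and the only other poles are $P_0$ and
$P_\infty$. Write $x=c+(\lambda^2-1)^{-1}$. At $P_0$ we have
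$\delta\log\psi=\delta k+O(\zeta)$ with $\delta k$ odd, so the even part of $x$
contributes nothing, and the residue is $\Res_{P_0}(\delta k\,c\,\Omega_{z,t})$.
The residue at $P_\infty$ is minus its conjugate. This proves \eqref{eq:contact}.
The right side vanishes for variations of $z$, which is the Legendrian condition.

If $\eta$ is a differential whose only poles have order at most three, at $P_0$ and
$P_\infty$, the residue theorem for $x\eta$ gives
\[
\sum_j\frac\eta{d\lambda}(O_j)=\Res_{P_0}\eta
=\frac1{2\pi i}\int_{\partial X_+}\eta.
\]
Apply this to $\psi\psi^*\Omega$, to $(\partial_z\psi)(\partial_z\psi)^*\Omega$,
and to $(\partial_z\psi)(\partial_{\bar z}\psi)^*\Omega$, the last of which has no
pole at $P_\infty$. We obtain $|F|=1$, $F_z\neq0$ and
$\langle F_z,F_{\bar z}\rangle=0$. Finally $\partial_z\partial_{\bar z}\psi$ is a
multiple of $\psi$, by uniqueness, so $F$ is harmonic.
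\end{proof}

Multiplying by a unit constant makes each of these surfaces special Legendrian. As
$(z,t)$ varies, the line bundle moves linearly over the whole real Prym variety,
since no non-zero odd holomorphic differential has zero residue against all the
$\zeta^{-2j-1}$, $0\leq j\leq2p$.

Let $\Gamma$ be the group of $\gamma\in\C$ for which there is a nowhere zero
holomorphic function $\mu$ on $X\setminus\{P_0,P_\infty\}$ with
\begin{equation}\label{eq:mu}
\mu e^{-\gamma/\zeta}\to1\ \text{at }P_0,\qquad
\mu e^{\bar\gamma/\zeta^*}\to1\ \text{at }P_\infty,\qquad\mu|_O=1.
\end{equation}
For such $\gamma$ we have $\psi_{z+\gamma,t}=\mu\psi_{z,t}$. So $F$ is
$\Gamma$-periodic, and $\Gamma$ is discrete. If $\ell(\gamma)\in\Lambda$, its
triviality in $J'$ means that there is such a $\mu$, except that the two limits are
only known to be non-zero \cite{McI01}. The product of $\mu$ over the fibres of
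$\lambda$ has no zeros or poles, so it equals $1$, and the limits are cube roots of
unity. Thus $3\gamma\in\Gamma$. In particular $\Gamma$ is a lattice when $W_X$ is
rational.

\subsection{Exceptional curves.}
Let $\caA_X$ be the set of classes in $J'$ of divisors $\sigma E-E$, where $E$ is
effective, disjoint from $O+\sigma O$ and invariant under $\rho\sigma$, and
$\bar E$ is contained in a member of $|K+P|$. Since $\sigma E=\rho E$, we have
$\caA_X\subset J'_R$. Each member of $|K+P|$ accounts for finitely many $E$, so the
Zariski closure of $\caA_X$ has dimension at most $p$. Call $X$ \emph{exceptional}
if there is $\xi\in J'_R$ such that $\xi+\ell(\gamma)\in\caA_X$ for infinitely many
$\gamma$ with $|\gamma|\leq1$.

We use the following theorem of Ax \cite{Ax}, in the form given in
\cite[\S3]{Kir}. \emph{Let $S\neq0$ be a complex semi-abelian variety, and let
$v(s)$ be a germ of an analytic curve through $0$ in its Lie algebra. If $\exp v$
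lies in no proper algebraic subgroup of $S$, then the Zariski closure of the curve
$(v,\exp v)$ has dimension at least $\dim S+1$.}

\begin{lem}\label{lem:exceptional}
The exceptional curves are nowhere dense in $\caX_L(2p)$.
\end{lem}

\begin{proof}
Work over a small closed box in $\caX_L(2p)$, and use a basis of $\Lambda$ to
identify $J'_R$ with a fixed torus. Cover the family of curves by finitely many
closed coordinate boxes. On these, the coordinates of the class of $\rho Q-Q$ are
real analytic functions of $(X,Q)$, plus constant multiples of
$\arg(\lambda(Q)-1)$ near $O$. So the sets $\caA_X$ form a globally subanalytic
family. Globally subanalytic sets form an o-minimal structure \cite{vdD}, so the
set of exceptional curves is subanalytic. It is therefore enough to show that it
has measure zero.

If $X$ is exceptional then, again by subanalyticity, there is a non-constant
analytic arc $v$ through $0$ in $W_X$ such that $\exp v$ lies in a translate of
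$\caA_X$. Let $S\subset J'$ be the smallest algebraic subgroup containing $\exp v$.
It is semi-abelian, and is preserved by the real structure. So its Lie algebra is
the complexification of the Lie algebra $\mathfrak s$ of the compact group
$S\cap J'_R$, and $\mathfrak s$ is a rational subspace of $\Lambda\otimes\R$. Since
$v$ lies in $W_X\cap\mathfrak s$, Ax's theorem gives
\[
\dim\mathfrak s+1\leq\dim(W_X\cap\mathfrak s)+p,
\quad\text{that is,}\quad\dim(W_X+\mathfrak s)\leq p+1.
\]
Thus the rational subspace $\mathfrak s'=\mathfrak s\cap(\Lambda_L\otimes\R)$ of
$\R^{p+2}$ satisfies both $W_X\cap\mathfrak s'\neq0$ and
$W_X+\mathfrak s'\neq\R^{p+2}$. For each $\mathfrak s'$ these conditions define a
proper subvariety of $Gr(2,p+2)$. There are countably many $\mathfrak s'$, and
\eqref{eq:WL} is a local diffeomorphism off a proper analytic subset of each
component. The lemma follows.
\end{proof}

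We define $\caX_L^\circ(2p)$ to be $\caX_L(2p)$ if $p\geq7$, and the complement of
the closure of the exceptional curves if $3\leq p\leq6$.

\subsection{Persistent self-intersections.}

\begin{prop}\label{pr:persist}
Let $X\in\caX_L^\circ(2p)$. Suppose that $z(t)$ and $w(t)$ are real analytic on an
open set of $\C^{2p}$ and satisfy $F(z(t),t)=F(w(t),t)$. Then
$\gamma(t)=w(t)-z(t)$ lies in $\Gamma$ for some $t$.
\end{prop}

Theorem \ref{th:embedded} follows from this. Let $W_X$ be rational. The set of $t$
for which the immersion $F(\cdot,t):\C/\Gamma\to S^5$ is not an embedding is
closed. It is the projection of the real analytic set of triples $(z,w,t)$ with
$z\neq w$ in $\C/\Gamma$ and $F(z,t)=F(w,t)$. That set is a countable union of
analytic submanifolds. If its projection had positive measure then, by Sard's
theorem, it would have a local analytic section, contrary to the proposition. The
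last statement of the theorem follows by taking $p=d+2$ and applying Theorem
\ref{th:dense}(iii).

We divide the proof of the proposition into three lemmas, and shrink the domain of
$t$ whenever convenient. Put $e=\psi_{w(t),t}/\psi_{z(t),t}$, and let $\delta$
denote a derivative with respect to $t$ along the family.

\begin{lem}\label{lem:E}
The zero divisors of $\psi_{z(t),t}$ and $\psi_{w(t),t}$, as sections, are $E+E'$
and $\sigma E+E'$, where $E$ and $E'$ are effective and $E$ is disjoint from
$\sigma E$. The divisor $E$ is $\rho\sigma$-invariant, has even degree, and has no
point over the unit circle. Moreover $\bar E+\bar E'\in|K+P|$ and
$e\,(e\circ\sigma)=1$.
\end{lem}

\begin{proof}
Differentiate $F(z(t),t)=F(w(t),t)$ and use \eqref{eq:contact}, to which $\delta z$
and $\delta w$ do not contribute. With $\eta=\Omega_{z(t),t}-\Omega_{w(t),t}$, we
find $\Res_{P_0}\zeta^{-2j-1}c\,\eta=0$ for $j\leq2p$. Now $c\,\eta/d\zeta$ is even
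in $\zeta$, so the holomorphic differential $\eta$ vanishes to order at least
$4p-1$ at $P_0$. Hence $\eta=0$, that is, $e\,(e\circ\sigma)=1$. So the divisor of
$e$ is $\sigma E-E$ with $E$ and $\sigma E$ disjoint, and we take $E'$ to be the
common part of the two zero divisors. Since $\psi^*=\psi\circ\sigma$, all these
divisors are invariant under $\rho\sigma$, which has no fixed points. If $Q\in E$
were fixed by $\rho$, then $\sigma Q$ would also lie in $E$, which is impossible.
Finally, $\bar E+\bar E'$ is the divisor of zeros of $\Omega_{z(t),t}$ on $Y$.
\end{proof}

We may assume that the points of $E$ and $E'$ move analytically with constant
multiplicities. Let $O'$ be the sum of those $O_j$ for which $F_j(z(t),t)=0$; we
may assume this is constant too. For such $j$ both zero divisors contain $O_j$ and
$\rho\sigma O_j=\sigma O_j$, so
\[
2O'\leq\bar E'\quad\text{on }Y.
\]
For the other $j$ we have $e(O_j)=1$. Since $|F|=1$, we have $\deg O'\leq2$.

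Extend $t\mapsto(E,E')$ holomorphically to the complexified parameter domain. By
the dimension of a family of divisors we mean the generic rank of this extension.
Closed analytic conditions which hold for real parameters continue to hold on it.
Let $d$ be the dimension of the family of $\bar E$, and let $r$ be the generic
value of
\[
h^0(\bar E-P)=h^0(K-\bar E')=\dim|K+P-\bar E'|.
\]
The second equality holds because $\Omega_{z(t),t}$ has poles at $P$. We shall also
use Riemann--Roch on $Y$ in the form
\begin{equation}\label{eq:RR}
\dim|K+P-A|=p-\deg A+h^0(A-P).
\end{equation}

\begin{lem}\label{lem:count}
\begin{enumerate}
\item[(i)] The family of $\bar E'$ has dimension at least $p-2$.
\item[(ii)] $d\leq h^0(\bar E+O'-P)$.
\item[(iii)] If $O'=0$ and $X$ is not exceptional, then $d=0$.
\item[(iv)] $p-2+r\leq\dim|K+P-2O'|$ and $\deg E\leq d+r+2$.
\end{enumerate}
\end{lem}

\begin{proof}
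(i) Let $\Pi$ be the space of odd holomorphic differentials on $X$ which vanish at
$P_0$ and $P_\infty$, so that $\dim\Pi\geq p-2$. For $\omega\in\Pi$ apply the
residue theorem to $\omega\,\delta\log(\psi_{z(t),t}\psi_{w(t),t})$. The terms from
$E$ and $\sigma E$ cancel, and $\delta z,\delta w$ do not contribute. Thus
\[
\sum_{Q\in E'}\omega(\delta Q)=\Res_{P_0}\delta k\,\omega
-\Res_{P_\infty}\delta k^*\omega.
\]
If the right side vanishes for all $\delta t$ then $\omega$ has a zero of order
greater than $4p$ at $P_0$, so $\omega=0$. Hence $t\mapsto E'$ has rank at least
$\dim\Pi$. The map $E'\mapsto\bar E'$ is finite, and (i) follows.

(ii) The function $\nu=\delta\log e$ is meromorphic and odd. Its poles are bounded
by $E+\sigma E+P_0+P_\infty$, and its principal parts along $E$ determine
$\delta E$. It vanishes at $O_j$ and $\sigma O_j$ for $O_j\notin O'$. So $c\nu$ is
even, and descends to an element of $H^0(Y,\bar E+O'-P)$ which determines
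$\delta E$ linearly.

(iii) Here $\nu$ vanishes on $O$, and its principal parts at $P_0$ and $P_\infty$
are $\delta\gamma/\zeta$ and $-\delta\bar\gamma/\zeta^*$. The residue theorem for
$\nu\omega$, with $\omega\in H^0(K_X+O)$, shows that the class of $\sigma E-E$ in
$J'$ has derivative $\ell(\delta\gamma)$. This class lies in $\caA_X$, so $\gamma$
is constant. Then $\nu$, being odd, vanishes at $P_0$ and $P_\infty$, and
$c\nu\in H^0(\bar E-2P)\cong H^0(K-P-\bar E')$. If $d>0$ this space is non-zero
throughout the family, so each $\bar E'$ is contained in a member of $|K-P|$. But
$\dim|K-P|=p-3$, which contradicts (i).

(iv) The pairs consisting of $\bar E'$ and a member of $|K+P|$ containing it form a
family of dimension at least $p-2+r$. Each of these members contains $2O'$, and
occurs in finitely many pairs. This gives the first inequality. For the second, fix
$\bar E$. Then $\bar E'$ lies in $|K+P-\bar E|$, which has dimension
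$p-\deg E+r$ by \eqref{eq:RR}. So $p-2\leq d+p-\deg E+r$.
\end{proof}

\begin{lem}\label{lem:zero}
$\deg O'\leq1$ and $E=0$.
\end{lem}

\begin{proof}
Since $Y$ is not hyperelliptic, \eqref{eq:RR} gives $\dim|K+P-2O_j|=p-2$, and
\begin{equation}\label{eq:four}
\dim|K+P-A|\leq p-3\qquad\text{whenever }\deg A=4.
\end{equation}
So $\deg O'=2$ contradicts Lemma \ref{lem:count}(iv).

Suppose $O'=O_j$. Lemma \ref{lem:count} gives $r=0$, then $d\leq1$, and then
$\deg E\leq3$. Assume that $\deg E=2$. If $d=0$ then $\bar E'-2O_j$ moves in the
fixed system $|K+P-2O_j-\bar E|$, and \eqref{eq:four} contradicts Lemma
\ref{lem:count}(i). If $d=1$ then $\bar E+O_j\sim P+Q$ for some point $Q$ with
$h^0(P+Q)\geq2$. Such a $Q$ is one of the finitely many base points of $|K-P|$.
Since $Y$ is not hyperelliptic, $|P+Q|$ is a pencil without base points, and only
one of its members contains $O_j$. So $\bar E$ is constant, contrary to $d=1$.
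Hence $E=0$.

Now suppose $O'=0$. Then $d\leq r\leq2$, so $\deg E\leq6$. If $\deg E=6$ then
$d=r=2$. If $\deg E=4$ then $r\leq1$, because $\bar E-P$ has degree two, and so
$d=r=1$. When $X$ is not exceptional, both cases are excluded by Lemma
\ref{lem:count}(iii). Otherwise $p\geq7$, and we exclude them as follows.

If $\deg E=6$ and $r=2$, the family of pairs in the proof of Lemma
\ref{lem:count}(iv) has dimension $p$, so it reaches a general member of $|K+P|$.
As $\deg\bar E'=2p-6\geq p$, general position gives $r=0$, a contradiction. If
$\deg E=4$ and $r=1$, there is a non-constant function $f$ of degree at most four
on $Y$ which vanishes at both $P_0$ and $P_\infty$. Since $p>6$, the
Castelnuovo--Severi inequality shows that $f$ and $\lambda^2$ do not generate the
function field. As $\lambda^2$ has prime degree three, $f$ is a M\"obius function
of $\lambda^2$. But such a function cannot vanish at both $P_0$ and $P_\infty$.

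It remains to exclude $\deg E=2$ when $O'=0$. In the product of $e$ over a fibre of
$\lambda$ the exponential factors cancel. This product is therefore a rational
function of $\lambda$, equal to $1$ at $\lambda=\infty$, and so
\begin{equation}\label{eq:norm}
e(O_1)e(O_2)e(O_3)=\prod_{Q\in E}\frac{1+\lambda(Q)}{1-\lambda(Q)}.
\end{equation}
The left side is $1$. If $E=Q+\rho\sigma Q$ and $a=\lambda(Q)$, this says that
$(1+a)(\bar a-1)=(1-a)(\bar a+1)$. Hence $|a|=1$, contrary to Lemma \ref{lem:E}.
\end{proof}

By Lemma \ref{lem:zero} the function $e$ has no zeros or poles away from $P_0$ and
$P_\infty$, and equals $1$ at two of the points $O_j$ at least. The identity
\eqref{eq:norm} holds whatever $O'$ may be, so $e$ equals $1$ at the third point as
well. Thus $\mu=e$ satisfies \eqref{eq:mu}, and $\gamma(t)\in\Gamma$. This
completes the proof of Proposition \ref{pr:persist}, and of Theorem
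\ref{th:embedded}.

\end{document}
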